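\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,comma]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[]{Sovereign Default in Bad Times with Persistent Income}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A central prediction of the Eaton--Gersovitz model is that a government which defaults at some income also defaults at every lower income. This is a theorem for i.i.d.\ income and a numerical finding for mean-reverting persistent income. We prove it for persistent income when default leads to permanent exclusion. The conditions are decreasing absolute risk aversion, a monotone default cost, and monotonicity of both the transition probabilities and the state prices at the endowment. We show that the last two conditions are also necessary for the prediction to hold across parameters. The result covers CRRA utility with AR(1) log income of any persistence in $[0,1]$, and it extends to a class of non-expected utility preferences. With re-entry after default the prediction survives under risk neutrality, but under risk aversion it can fail for every positive re-entry probability.
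\end{abstract}

\maketitle

\section{Introduction}

A theory of sovereign borrowing has to say when countries stop paying. The benchmark theory is that of \citet{eg}, and its best known answer is that they stop in bad times: holding debt fixed, the government defaults when income is below a cutoff. This property underlies the model's account of why interest rate spreads rise in recessions.

\citet{arellano} proves the property when income is i.i.d., default leads to permanent exclusion from credit markets, and there is no direct cost of default. Income is highly persistent, however, both in the data and in calibrations of the model. For persistent income the property is read off numerical solutions. It follows by rescaling if income is a geometric random walk and all primitives are homothetic. We know of no proof for the mean-reverting processes that lie between these two extremes.

Persistence creates two difficulties. Current income now moves the bond price schedule, and the schedule is determined by the same default sets whose shape is in question. Current income also changes how much the government will value credit in the future, and this effect can go either way. A poor country may have more to lose from exclusion than a rich one.

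This paper settles the question for the model with permanent exclusion. Our first contribution, Proposition~\ref{prop-main}, gives conditions on primitives under which default occurs in bad times and bond prices rise with income. Two of the conditions concern the income process. One is the usual requirement that higher income today makes high income tomorrow more likely. The other is that higher income today raises the price of a claim that pays when income is high tomorrow, where prices are computed from marginal utility at the endowment. Our second contribution, Proposition~\ref{prop-nec}, shows that for continuous transitions these two conditions are necessary if the property is to hold for all discount factors, interest rates, debt limits and monotone default costs.

The argument rests on a change of units. In utility units, the surplus from repaying is not monotone in income, so the usual induction on value functions fails. We divide the surplus by the marginal utility of current income. Under decreasing absolute risk aversion, the value of \emph{every} net transfer, positive or negative, then increases with income. The change of units also alters how the future is discounted, and the condition on state prices says that a richer government is in effect more patient. Greater patience can only raise the surplus, because the option to default keeps all future surpluses nonnegative.

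Section~\ref{sec-frame} sets out the model, and Section~\ref{sec-mot} gives two examples that show why standard arguments do not apply. Section~\ref{sec-problem} rewrites the model in the new units. Section~\ref{sec-main} contains the two main results. Section~\ref{sec-apps} applies the approach to standard income processes and default costs, to non-expected utility, and to re-entry. Section~\ref{sec-con} concludes. Proofs are in Sections~\ref{sec-lemmas} and~\ref{sec-proofs}.

\section{Literature Review}

The closest result is Proposition~3 of \citet{arellano}, described above. Other analytical results also concern i.i.d.\ shocks. \citet{ce} add an i.i.d.\ component to a persistent income process and obtain a default cutoff in that component. \citet{pp} characterize default with quasi-linear utility and i.i.d.\ government spending. With persistent shocks, the dependence of default on income is studied numerically, beginning with \citet{ag} and \citet{arellano}. See \citet{aa-handbook} for a survey.

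A separate line of work allows general Markov income but asks a different question. \citet{ar} prove that equilibrium is unique under permanent exclusion, and \citet{aa-contraction} give a contraction argument. We need uniqueness on a possibly unbounded income space, so we include a proof. It adapts the idea of \citet{ar} that the government in one equilibrium can imitate its policy in another while carrying less debt. We do not regard uniqueness as a contribution of this paper.

Our tools come from monotone comparative statics. Default in bad times is a single crossing property in the sense of \citet{ms}. \citet{athey} and \citet{qs2012} study when single crossing survives aggregation, and our change of units is a way of verifying the signed-ratio condition of the latter paper. Normalizing a utility gain by marginal utility is familiar from the theory of risk aversion (\citet{pratt}, \citet{gollier}). In Lemma~\ref{lm-g} we write the gain as an integral along a line segment and use log-supermodularity of the integrand, as \citet{rs} do for local utility functions. That patience raises the value of a stopping problem is shown by \citet{qs2013}. The new step is to combine these ideas in a setting where the payoffs contain equilibrium prices.

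\section{Framework}\label{sec-frame}

\subsection{Definitions: The Economy}

Income $y_t$ follows a Markov process on a Borel set $Y\subseteq(0,\infty)$ with transition kernel $P$. We write $\E_y$ for expectation given current income $y$, and primes denote next-period variables. The government has discount factor $\beta\in(0,1)$ and a twice continuously differentiable period utility $u$ on $(0,\infty)$, with $u'>0$ and $u''\le 0$. We set $u(0)=\lim_{c\downarrow0}u(c)$, and $u(c)=-\infty$ for $c<0$.

The government trades a one-period bond with risk-neutral lenders whose gross interest rate is $R>1$. Debt $b$ lies in $B=[-A,Z]$, where the limits $A,Z\in(0,\infty)$ are arbitrary. Negative debt is saving. Let $N=A+Z$.

A government that defaults is excluded forever and receives the flow utility $u(y)-u'(y)\kappa(y)$. The Borel function $\kappa\ge0$ is the \textbf{direct cost of default}, measured in goods. If default reduces consumption from $y$ to $y^d(y)$, then
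\begin{align}\label{eq-kappa}
\kappa(y)=\frac{u(y)-u(y^d(y))}{u'(y)}.
\end{align}
Throughout we assume that values are finite:
\begin{align}\label{eq-finite}
\E_y\sum_{t\ge0}\beta^t\Big(|u(y_t)|+u'(y_t)\big(1+\kappa(y_t)\big)\Big)<\infty\qquad\forall y\in Y.
\end{align}
This is automatic if $Y$ is compact and $\kappa$ is bounded. The value of default is $V^D(y)=\E_y\sum_{t\geq 0}\beta^t\big(u(y_t)-u'(y_t)\kappa(y_t)\big)$.

\subsection{Definitions: Equilibrium and Monotonicity}

Let $V^R$ be the value of repaying, let $V=\max\{V^R,V^D\}$, and let $q$ be the bond price. As usual, an indifferent government repays. Thus
\begin{align}
V^R(b,y)&=\max_{b'\in B}\Big\{u\big(y-b+q(b',y)b'\big)+\beta\,\E_yV(b',y')\Big\},\label{eq-bellman}\\
q(b',y)&=\frac1R\,P\big(V^R(b',y')\ge V^D(y')\mid y\big).\label{eq-price}
\end{align}
The net inflow in any period is at most $N$. By concavity of $u$, no feasible plan is worth more than $V^D(y)+u'(y)\overline w(y)$, where
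\begin{align*}
\overline w(y)=\frac{1}{u'(y)}\,\E_y\sum_{t\ge0}\beta^t u'(y_t)\big(N+\kappa(y_t)\big).
\end{align*}

\begin{definition}
An \textbf{equilibrium} is a solution $(V^R,q)$ of \eqref{eq-bellman}--\eqref{eq-price} in which $V^R$ is Borel in $y$, upper semicontinuous in $b$, and at most $V^D+u'\overline w$.
\end{definition}

\begin{definition}
\textbf{Default occurs in bad times} if for all $b\in B$ and all $y_1<y_2$ in $Y$,
\begin{align*}
V^R(b,y_1)\ge V^D(y_1)\quad\Rightarrow\quad V^R(b,y_2)\ge V^D(y_2).
\end{align*}
\end{definition}

For a Borel function $h\ge0$ on $Y$, define
\begin{align*}
Ph(y)=\E_y\,h(y')\qquad\text{and}\qquad Mh(y)=\E_y\Big[\frac{u'(y')}{u'(y)}\,h(y')\Big].
\end{align*}
Then $\beta Mh(y)$ is what a government that consumes its endowment would pay, at the margin, for a claim to $h(y')$. We call $M$ the \textbf{state-price kernel}.

\begin{definition}
A kernel $K\in\{P,M\}$ is \textbf{monotone} if $K\one_{[a,\infty)}$ is nondecreasing on $Y$ for every $a\ge0$.
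\end{definition}

For $P$ this is first-order stochastic monotonicity. Finally, $u$ has \textbf{decreasing absolute risk aversion (DARA)} if $-u''/u'$ is nonincreasing.

\section{Motivating Examples}\label{sec-mot}

A natural approach would be to assume that $P$ is monotone and to prove by induction that $V^R-V^D$ increases with income. Our first example shows that the induction hypothesis is false even when income is i.i.d. The second shows that monotonicity of $P$ is not enough for the conclusion.

In both examples $u=\log$, $\beta=1/2$, $R=2$ and $A=Z=2$. We use the following fact (Lemma~\ref{lm-const}). If income stays at $y$ forever, the government repays $b$ exactly when $2\log(y-b/2)\ge V^D(y)$, and in that case its value is $2\log(y-b/2)$.

\subsection{The Surplus Can Fall with Income}\label{sec-ex1}

Let $Y=(0,1/4]\cup\{1\}$. Income next period equals $1$ whatever it is today, and $y^d(y)=\min\{y,1/4\}$. At income $1$, debts up to $3/2$ are repaid. At income $y\le1/4$, default is worth $\log(y/4)$, while a government with no debt issues $b'=1-y$ and obtains $2\log\big((1+y)/2\big)$. Hence
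\begin{align*}
V^R(0,y)-V^D(y)=\log\frac{(1+y)^2}{y},
\end{align*}
which is strictly decreasing on $(0,1/4]$. The deeper the recession, the more credit is worth.

\subsection{Default Can Occur in Good Times}\label{sec-ex2}

Let $Y=\{1,4,5\}$ and $\kappa=0$. Incomes $1$ and $5$ are permanent, and income $4$ falls to $1$ next period. The kernel $P$ is monotone. At income $5$ the government has no use for credit, and it repudiates any positive debt. At income $4$, default is worth $\log4$. A government that owes $1/2$ can instead repay and choose $b'=-2$, which is worth $\log(5/2)+\log2=\log5$. So a debt of $1/2$ is honored at income $4$ and repudiated at income $5$.

What goes wrong is that the poorer government is the more eager to move resources into the future. Formally, $M\one(4)=4>1=M\one(5)$, so the state-price kernel is not monotone.

\section{The Monotonicity Problem}\label{sec-problem}

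Define the \textbf{surplus in goods} and the value in goods of a net inflow $n$ by
\begin{align*}
w(b,y)=\frac{V^R(b,y)-V^D(y)}{u'(y)}\qquad\text{and}\qquad g(n,y)=\frac{u(y+n)-u(y)}{u'(y)}.
\end{align*}
The government repays exactly when $w\ge0$. It always does so when $b\le0$, since it can choose $b'=0$. The revenue from issuing $b'$ is therefore
\begin{align*}
Q_w(b',y)=\begin{cases} b'/R & \text{if } b'\le0,\\ (b'/R)\,P\big(w(b',y')\ge0\mid y\big) & \text{if } b'>0.\end{cases}
\end{align*}
Subtract the identity $V^D(y)=u(y)-u'(y)\kappa(y)+\beta\E_yV^D(y')$ from \eqref{eq-bellman} and divide by $u'(y)$. The equilibrium conditions become $w=Tw$, where $w^+=\max\{w,0\}$ and
\begin{align}\label{eq-T}
Tw(b,y)=\max_{b'\in B}\Big\{g\big(Q_w(b',y)-b,\,y\big)+\kappa(y)+\beta M\big[w^+(b',\cdot)\big](y)\Big\}.
\end{align}
In this notation $\overline w=\sum_{t\ge0}(\beta M)^t(N+\kappa)$. We regard $\overline w$ as a function on $B\times Y$ that does not depend on $b$.

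\begin{lemma}\label{lm-eq}
There is exactly one equilibrium. Its surplus $w$ is the decreasing pointwise limit of $T^j\overline w$ as $j\to\infty$.
\end{lemma}

The lemma uses no monotonicity assumption. It reduces our problem to finding conditions under which $\overline w$ is nondecreasing in income and $T$ preserves this property. Income enters \eqref{eq-T} through $g$, $\kappa$, $Q_w$ and $M$, and we impose one condition for each.

\section{Income Is Persistent}\label{sec-main}

\subsection{Sufficiency for Default in Bad Times}

\begin{prop}\label{prop-main}
Assume
\begin{enumerate}
\item $u$ has DARA;
\item $\kappa$ is nondecreasing;
\item $P$ is monotone;
\item $M$ is monotone.
\end{enumerate}
Then $w(b,y)$ is nondecreasing in $y$ for every $b$. In particular, default occurs in bad times, and $q(b',y)$ is nondecreasing in $y$ for every $b'$.
\end{prop}

Assumption (1) implies that $g(n,y)$ is nondecreasing in $y$ for both signs of $n$. A richer government is closer to risk neutral, so in terms of goods it gains more from an inflow and suffers less from an outflow. Assumption (2) allows $\kappa=0$, and it holds for the default costs commonly used (Section~\ref{sec-ar}). Assumption (3) ensures that lenders offer a richer government better prices if they expect default in bad times. Assumption (4) rules out the example of Section~\ref{sec-ex2}.

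The proof does not use concavity or differentiability of the value function, which typically fail in this model. Nor does it require that borrowing or consumption be monotone in income.

\begin{remark}
If income is i.i.d., then (3) and (4) hold automatically, because $Ph$ is constant and $Mh$ is a nonnegative constant divided by $u'(y)$. With $\kappa=0$ we recover the conclusion of \citet{arellano} for DARA utility. Her i.i.d.\ argument does not need DARA. Proposition~\ref{prop-nec} shows that DARA cannot be dropped once income is persistent.
\end{remark}

\subsection{Necessity}

The next result shows that Assumptions (1), (3) and (4) are not artifacts of the proof.

\begin{prop}\label{prop-nec}
\leavevmode
\begin{enumerate}
\item[(i)] Let $Y$ be a compact interval, and let $P(\cdot\mid y)$ be continuous in $y$ in total variation. If $P$ or $M$ is not monotone, then there are $\beta$, $R$, $B$ and a nondecreasing $\kappa$ for which default does not occur in bad times.
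\item[(ii)] If $u$ does not have DARA, then there is an economy with utility $u$ that satisfies Assumptions (2)--(4) and in which default does not occur in bad times.
\end{enumerate}
\end{prop}

Combining Proposition~\ref{prop-main} with part (i) gives a characterization.

\begin{co}\label{co-iff}
Let $u$ have DARA, and let $Y$ and $P$ satisfy the compactness and continuity conditions of Proposition~\ref{prop-nec}(i). Default occurs in bad times for all $\beta$, $R$, $B$ and all nondecreasing $\kappa$ if and only if $P$ and $M$ are both monotone.
\end{co}

The two kernels correspond to two reasons for repaying. Repayment avoids a future stream of default costs. The government can borrow against that stream at the lenders' prices, which involve $P$, or it can keep the stream, which it values by $M$. The proof isolates the first reason by taking $\beta R$ small and the second by taking $\beta R$ large. The example of Section~\ref{sec-ex2} shows that $M$ also matters when $\beta R=1$.

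\section{Applications}\label{sec-apps}

We first verify the conditions for standard specifications. We then apply the same approach to preferences outside expected utility, and to re-entry.

\subsection{Autoregressive Income and Output Costs}\label{sec-ar}

Let $u'(c)=c^{-\gamma}$ with $\gamma>0$, so that $u'(y')/u'(y)$ is a decreasing function of income growth. Both kernels are then monotone if a higher income today raises the level of income tomorrow without raising its growth rate.

\begin{co}\label{co-ar}
Assume $u'(c)=c^{-\gamma}$ with $\gamma>0$, and $y^d(y)=(1-\ell(y))y$ with $\ell:Y\to[0,1)$ nondecreasing. Let $\rho\in[0,1]$, and let income follow one of these processes:
\begin{enumerate}
\item $\log y'=\mu+\rho\log y+\varepsilon$, with i.i.d.\ innovations $\varepsilon$ of any distribution;
\item the \citet{tauchen} discretization of this process on an equally spaced grid for $\log y$;
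\item the \citet{rouwenhorst} chain for $\log y$ with autocorrelation $\rho$.
\end{enumerate}
Then default occurs in bad times, and bond prices are nondecreasing in income.
\end{co}

The condition on $\ell$ allows no direct cost, the proportional cost of \citet{ag}, and the cost $y^d=\min\{y,\hat y\}$ of \citet{arellano}. For these three costs the standing assumption \eqref{eq-finite} holds when $\varepsilon$ is Gaussian and $\rho<1$, because every power of $y_t$ has a mean that is bounded in $t$. The condition also allows the cost $\ell(y)=\max\{0,d_0+d_1y\}$, $d_1\ge0$, of \citet{ce} on any income range where $\ell<1$.

\begin{remark}
The state need not be one-dimensional. Let it lie in a Borel subset of $\mathbb R^m$ with the componentwise order, let income and $\kappa$ be nondecreasing in the state, and let $P$ and $M$ preserve nonnegative nondecreasing Borel functions. The proofs of Lemma~\ref{lm-eq} and Proposition~\ref{prop-main} are unchanged. Thus Corollary~\ref{co-ar} also holds when $\log y$ is a sum of observed AR(1) components, each with persistence in $[0,1]$.
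\end{remark}

\subsection{Non-Expected Utility}\label{sec-noneu}

The proof of Proposition~\ref{prop-main} does not need $M$ to be linear. Let $u=\log$, let $\log y'=\mu+\rho\log y+\varepsilon$ with $\rho\in[0,1)$ and $\varepsilon$ bounded, and let $Y$ be a compact interval that the process never leaves. Default costs a fixed share of income, so that $\kappa(y)=\chi y$ for some $\chi\ge0$. Lenders are as before. The government evaluates continuation values, viewed as bounded functions of $\varepsilon$, by a certainty equivalent $I$. That is, $I$ replaces $\E_y$ in \eqref{eq-bellman}, and $V^D$ is the bounded solution of
\begin{align*}
V^D(y)=\log y-\chi+\beta I\big(V^D(y')\big).
\end{align*}
In the definition of equilibrium we now take $\overline w(y)=Cy$, where $C=(N/\min Y+\chi)/(1-\beta)$.

\begin{prop}\label{prop-noneu}
Assume
\begin{enumerate}
\item $I$ is monotone, and $I(X+c)=I(X)+c$ for constants $c$;
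\item $I$ is concave;
\item $I(X_j)\to I(X)$ whenever a uniformly bounded sequence $X_j$ decreases to $X$.
\end{enumerate}
Then there is exactly one equilibrium, default occurs in bad times, and bond prices are nondecreasing in income.
\end{prop}

The assumptions hold for $I(X)=-\xi^{-1}\log\E e^{-\xi X}$ with $\xi>0$. This gives the preferences of \citet{ez} with unit intertemporal elasticity and any risk aversion above one. If $\varepsilon$ takes finitely many values, they also hold for every variational criterion of \citet{mmr}, including maxmin.

\subsection{Re-entry}\label{sec-reentry}

Return to expected utility, and suppose that an excluded government regains market access, with zero debt, with probability $\theta\in(0,1]$ each period. The value of default is now determined in equilibrium:
\begin{align}\label{eq-reentry}
V^D(y)=u(y)-u'(y)\kappa(y)+\beta\,\E_y\big[\theta V(0,y')+(1-\theta)V^D(y')\big].
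\end{align}
In this subsection an equilibrium is a solution of \eqref{eq-bellman}, \eqref{eq-price} and \eqref{eq-reentry}. Re-entry subtracts $\theta\beta M[w^+(0,\cdot)](y)$ from the right side of \eqref{eq-T}. The future surplus, net of this term, can be negative, so greater patience no longer has to favor repayment.

For a risk-neutral government the new term can be handled by strengthening Assumption (3) to log-supermodularity of the survival function. Say that $P$ is \textbf{hazard-rate monotone} if for all $a\le\hat a$ and $y_1<y_2$,
\begin{align}\label{eq-hr}
P(y'\ge a\mid y_2)\,P(y'\ge\hat a\mid y_1)\le P(y'\ge a\mid y_1)\,P(y'\ge\hat a\mid y_2).
\end{align}

\begin{prop}\label{prop-neutral}
Assume
\begin{enumerate}
\item $Y$ is finite, and $u(c)=c$ with no lower bound on consumption;
\item $\kappa$ is nondecreasing;
\item $P$ is hazard-rate monotone.
\end{enumerate}
Then for every $\theta$ there is an equilibrium in which default occurs in bad times and bond prices are nondecreasing in income.
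\end{prop}

With risk aversion, the assumptions of Proposition~\ref{prop-main} are no longer enough.

\begin{prop}\label{prop-fail}
Consider the economy of Section~\ref{sec-ex1}, which satisfies Assumptions (1)--(4) of Proposition~\ref{prop-main} and \eqref{eq-hr}. Fix any $\theta\in(0,1]$ and let $s=4^{-1/(1+\theta)}$. There is an equilibrium in which a government with income $y\le1/4$ repays if and only if
\begin{align*}
b\le 1-s-(s^{-\theta}-1)\,y .
\end{align*}
This limit is positive and strictly decreasing in $y$, so default does not occur in bad times.
\end{prop}

At the margin, the government in this example repays in order to borrow once more, and it gives up an earlier fresh start to do so. That last loan is worth most in the deepest recession.

\section{Conclusion}\label{sec-con}

Under permanent exclusion, default in bad times does not depend on income being i.i.d. It holds for the usual preferences and default costs and for AR(1) log income of any persistence in $[0,1]$. The restriction on income that goes beyond stochastic monotonicity is that state prices be monotone as well. Table~\ref{tab-sum} collects the results.

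\begin{table}[h]
\footnotesize
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Prop.} & \textbf{Exclusion} & \textbf{Preferences} & \textbf{Income} & \textbf{Default in bad times}\\ \hline\hline
\ref{prop-main} & Permanent & DARA & $P$, $M$ monotone & Holds\\ \hline
\ref{prop-nec}(i) & Permanent & Concave & $P$ or $M$ not monotone & Can fail\\ \hline
\ref{prop-nec}(ii) & Permanent & Not DARA & $P$, $M$ monotone & Can fail\\ \hline
\ref{prop-noneu} & Permanent & Log, concave $I$ & AR(1) & Holds\\ \hline\hline
\ref{prop-neutral} & Temporary & Linear & Hazard-rate monotone & Holds in an equilibrium\\ \hline
\ref{prop-fail} & Temporary & Log & i.i.d. & Can fail\\ \hline
\end{tabular}
\smallskip
\caption{Summary of results. In every row $\kappa$ is nondecreasing.}\label{tab-sum}
\end{table}

Two limitations remain. First, most quantitative work combines risk aversion with re-entry, and we do not prove the property for that case. Proposition~\ref{prop-fail} shows that it is false there without further restrictions. Second, we treat only one-period debt. The price of long-term debt depends on future borrowing as well as on future default, and our argument does not control how borrowing varies with income.

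\section{Appendix: Preliminary Lemmas}\label{sec-lemmas}

\begin{lemma}\label{lm-g}
The function $g(\cdot,y)$ is nondecreasing and upper semicontinuous, $g(n,y)\le n$, and $g(kn,y)\ge kg(n,y)$ for $k\in(0,1)$. If $u$ has DARA, then $g(n,\cdot)$ is nondecreasing for every $n\in\mathbb R$.
\end{lemma}

\begin{proof}
The extended function $u$ is nondecreasing, upper semicontinuous and concave. Also, $g(\cdot,y)$ has value $0$ and slope $1$ at $n=0$. This gives the first sentence.

Let $y_1<y_2$. If $y_1+n<0$, then $g(n,y_1)=-\infty$ and there is nothing to prove. Otherwise, for $y\in\{y_1,y_2\}$,
\begin{align*}
g(n,y)=\int_0^1 n\,\frac{u'(y+\alpha n)}{u'(y)}\,d\alpha .
\end{align*}
DARA says that $\log u'$ is convex, that is, $u'(y+z)$ is log-supermodular in $(y,z)$. So for $\alpha\in(0,1)$ the ratio in the integrand is nondecreasing in $y$ if $n\ge0$ and nonincreasing in $y$ if $n\le0$. In both cases the integrand is nondecreasing in $y$.
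\end{proof}

\begin{lemma}\label{lm-kernel}
If $K\in\{P,M\}$ is monotone and $h\ge0$ is nondecreasing, then $Kh$ is nondecreasing.
\end{lemma}

\begin{proof}
By monotone convergence, $K\one_{(a,\infty)}=\lim_j K\one_{[a+1/j,\infty)}$ is nondecreasing. Each nonempty set $\{h>t\}$ is the intersection of $Y$ with some $[a,\infty)$ or $(a,\infty)$. Finally, $Kh=\int_0^\infty K\one_{\{h>t\}}\,dt$.
\end{proof}

\begin{lemma}\label{lm-const}
Suppose $\beta R=1$ and income stays at $y$ forever. Let $v(b)=u(y-(1-\beta)b)/(1-\beta)$, and suppose $V^D(y)=v(D)$ for some $D\in[0,Z]$. Then \eqref{eq-bellman}--\eqref{eq-price} have a solution at $y$ in which the government repays exactly when $b\le D$, and $V(b,y)=v(\min\{b,D\})$.
\end{lemma}

\begin{proof}
Set the price to $\beta$ for $b'\le D$ and to $0$ for $b'>D$. Define $V^R$ by \eqref{eq-bellman} with continuation value $v(\min\{b',D\})$. Any $b'>D$ is weakly worse than $b'=D$. For $b'\le D$, concavity of $u$ gives
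\begin{align*}
u(y-b+\beta b')+\beta v(b')=\frac{(1-\beta)\,u(y-b+\beta b')+\beta\,u(y-(1-\beta)b')}{1-\beta}\le v(b),
\end{align*}
with equality at $b'=b$. Hence $V^R(b,y)=v(b)\ge V^D(y)$ for $b\le D$, and $V^R(b,y)\le v(b)<V^D(y)$ for $b>D$.
\end{proof}

\section{Appendix: Proofs for Results in the Main Text}\label{sec-proofs}

\begin{proof}[Proof of Lemma~\ref{lm-eq}]
Let $\mathcal W$ be the set of functions $w:B\times Y\to[-\infty,\infty)$ that satisfy $w\le\overline w$, are Borel in $y$, and are nonincreasing and upper semicontinuous in $b$. Such functions are left-continuous in $b$, and hence jointly Borel. Any fixed point of $T$ is nonincreasing in $b$ and is nonnegative for $b\le0$. So equilibria correspond to fixed points of $T$ in $\mathcal W$.

\emph{Step 1: $T$ is order preserving and maps $\mathcal W$ into itself.} Raising $w$ raises $Q_w$ and $w^+$, so $T$ is order preserving. Let $w\in\mathcal W$. By Lemma~\ref{lm-g}, $Tw$ is nonincreasing in $b$, and $Tw\le N+\kappa+\beta M\overline w=\overline w$. By Fatou's lemma, $Q_w(b',y)$ and $M[w^+(b',\cdot)](y)$ are upper semicontinuous in $b'$. Since $g(\cdot,y)$ is nondecreasing and upper semicontinuous, the objective in \eqref{eq-T} is jointly upper semicontinuous in $(b,b')$. As $B$ is compact, the maximum is attained and is upper semicontinuous in $b$.

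For measurability, fix $b$ and $r\in\mathbb R$. The set of $(y,b')$ at which the objective is at least $r$ is Borel and has compact sections. The projection of such a set on $Y$ is Borel (\citet[Theorem~18.18]{kechris}), and here the projection is $\{y:Tw(b,y)\ge r\}$.

\emph{Step 2: existence.} By Step 1, $w_j=T^j\overline w$ decreases to some $w\in\mathcal W$. The sets $\{w_j(b',\cdot)\ge0\}$ decrease to $\{w(b',\cdot)\ge0\}$, so $Q_{w_j}$ decreases to $Q_w$. The function $g(\cdot,y)$ is right-continuous, and dominated convergence applies to the last term of \eqref{eq-T}. Hence the objective for $w_j$ decreases pointwise to the objective for $w$. The maxima of a decreasing sequence of upper semicontinuous functions on a compact set converge to the maximum of the limit. Therefore $w=Tw$.

\emph{Step 3: uniqueness.} Let $w$ and $\hat w$ be fixed points in $\mathcal W$, with revenues $Q$ and $\hat Q$. For $k\in(0,1)$ put
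\begin{align*}
\psi_k(b)=kb-(1-k)A\qquad\text{and}\qquad\eta_k=(1-k)A(1-1/R).
\end{align*}
Both $\psi_k(b)$ and $\psi_k(b)+\eta_k$ lie in $B$ when $b$ does. Call $k$ \emph{admissible} if $w(b,y)\ge0$ implies $\hat w(\psi_k(b),y)\ge0$ for all $(b,y)$. The value $k_0=A/N$ is admissible, because $\psi_{k_0}\le0$ on $B$.

Let $k$ be admissible. We first claim that
\begin{align}\label{eq-rev}
\hat Q(\psi_k(b'),y)\ge kQ(b',y)-(1-k)A/R .
\end{align}
If $\psi_k(b')\le0$, the left side is $\psi_k(b')/R$, and \eqref{eq-rev} follows from $Q(b',y)\le b'/R$. If $\psi_k(b')>0$, then $b'>0$. By admissibility the left side is at least $q\psi_k(b')$, where $q=Q(b',y)/b'\le1/R$, and \eqref{eq-rev} follows again. Rearranging \eqref{eq-rev},
\begin{align}\label{eq-inflow}
\hat Q(\psi_k(b'),y)-\big(\psi_k(b)+\eta_k\big)\ge k\big(Q(b',y)-b\big).
\end{align}

Let $e_t=(\beta M)^t\overline w$. This is the tail of a convergent series, so $e_t\to0$ pointwise. Consider the statement
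\begin{align}\label{eq-ind}
kw^+(b,y)\le\hat w^+(\psi_k(b),y)+e_t(y)\qquad\forall(b,y).
\end{align}
It holds for $t=0$. If it holds for $t$, then
\begin{align}\label{eq-cont}
k\beta M[w^+(b',\cdot)]\le\beta M[\hat w^+(\psi_k(b'),\cdot)]+e_{t+1}.
\end{align}
Compare the choice $b'$ at debt $b$ under $w$ with the choice $\psi_k(b')$ at debt $\psi_k(b)+\eta_k$ under $\hat w$. By \eqref{eq-inflow}, \eqref{eq-cont}, Lemma~\ref{lm-g} and $k\kappa\le\kappa$,
\begin{align*}
kw(b,y)\le\hat w(\psi_k(b)+\eta_k,y)+e_{t+1}(y).
\end{align*}
Since $\hat w$ is nonincreasing in debt, this implies \eqref{eq-ind} for $t+1$. So the last display holds for all $t$, and letting $t\to\infty$ gives
\begin{align}\label{eq-mimic}
kw(b,y)\le\hat w(\psi_k(b)+\eta_k,y)\le\hat w(\psi_k(b),y).
\end{align}

Let $k'=k+\eta_k/N$. Then $\psi_{k'}(b)=\psi_k(b)+\eta_k(b+A)/N\le\psi_k(b)+\eta_k$, so $k'$ is admissible by \eqref{eq-mimic}. Moreover $1-k'=(1-k)\big(1-A(1-1/R)/N\big)$. Iterating from $k_0$ produces admissible values $k_j\to1$. Passing to the limit in \eqref{eq-mimic} and using upper semicontinuity of $\hat w$, we obtain $w\le\hat w$. By symmetry, $w=\hat w$.
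\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
By Assumptions (2) and (4) and Lemma~\ref{lm-kernel}, each term of $\overline w=\sum_t(\beta M)^t(N+\kappa)$ is nondecreasing in $y$.

Now let $w\in\mathcal W$ be nondecreasing in $y$, and fix $b$ and $b'$. The indicator of $\{w(b',\cdot)\ge0\}$ is nondecreasing. By Assumption (3) and Lemma~\ref{lm-kernel}, $Q_w(b',\cdot)$ is nondecreasing for $b'>0$, and it is constant for $b'\le0$. By Assumption (1) and Lemma~\ref{lm-g}, $g$ is nondecreasing in both arguments. So the first term in \eqref{eq-T} is nondecreasing in $y$. The second term is nondecreasing by Assumption (2). The function $w^+(b',\cdot)$ is nonnegative and nondecreasing, so the third term is nondecreasing by Assumption (4) and Lemma~\ref{lm-kernel}. Taking the maximum over $b'$ shows that $Tw$ is nondecreasing in $y$.

Thus every $T^j\overline w$ is nondecreasing in $y$, and by Lemma~\ref{lm-eq} so is the equilibrium surplus. The indicator of repayment is then nondecreasing in $y$, and the claim about $q$ follows from \eqref{eq-price} and Lemma~\ref{lm-kernel}.
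\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-nec}]
(i) There is a set $U=Y\cap[a,\infty)$, with $a\in Y$, such that some $\phi\in\{P\one_U,M\one_U\}$ is not nondecreasing. The function $\phi$ is continuous. If it were nondecreasing on $U$ and on $Y\setminus U$, it would be nondecreasing on $Y$. Hence there are $y_1<y_2$ with $\one_U(y_1)=\one_U(y_2)$ and $\phi(y_1)>\phi(y_2)$.

For small $\delta>0$, take $\kappa=\delta^2\one_U$, $Z=2\delta^2$, $A=\delta^3$, and
\begin{align*}
(\beta,1/R)=\begin{cases}(\delta^2,\delta)&\text{if }\phi=P\one_U,\\ (\delta,\delta^2)&\text{otherwise.}\end{cases}
\end{align*}
Let $w$ be the equilibrium surplus. All estimates below are uniform in $b$, $b'$ and $y$. Net inflows are $O(\delta^2)$ and $Y$ is compact, so $g(n,y)=n+O(\delta^4)$ in \eqref{eq-T}. Thus
\begin{align}\label{eq-S}
w(b,y)=\delta^2\one_U(y)-b+S(y)+O(\delta^4),
\end{align}
where $S(y)=\max_{b'}\{Q_w(b',y)+\beta M[w^+(b',\cdot)](y)\}$. Since $w^+\le\overline w=O(\delta^2)$, we have $S=O(\delta^3)$. So there is a constant $L$, independent of $\delta$, such that
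\begin{align}\label{eq-first}
\big|w(b,y)-\delta^2\one_U(y)+b\big|\le L\delta^3 .
\end{align}

We claim that $S=\delta^3\phi+O(\delta^4)$. Suppose first that $\phi=P\one_U$. Then the term $\beta M[w^+(b',\cdot)]$ is $O(\delta^4)$. Any $b'\le L\delta^3$ raises at most $L\delta^4$. By \eqref{eq-first}, a debt $b'>L\delta^3$ is repaid only on $U$, and a debt $b'>\delta^2+L\delta^3$ is never repaid. Also, the debt $b'=\delta^2-L\delta^3$ is repaid on all of $U$. Hence the maximal revenue is $\delta^3P\one_U(y)+O(\delta^4)$.

In the other case $\phi=M\one_U$ and $Q_w=O(\delta^4)$. The term $\beta M[w^+(b',\cdot)]$ is largest at $b'=-A$, and $w^+(-A,\cdot)=\delta^2\one_U+O(\delta^3)$ by \eqref{eq-first}. The claim follows in this case too.

Finally, let $b=\delta^2\one_U(y_1)+\delta^3(\phi(y_1)+\phi(y_2))/2$. For small $\delta$ we have $b\in B$, and \eqref{eq-S} gives $w(b,y_1)>0>w(b,y_2)$.

(ii) Let $r=-u''/u'$, and pick $y_1<y_2$ with $r(y_1)<r(y_2)$. Let $Y=\{y_1,y_2\}$ and let income never change, so that $P$ and $M$ are the identity. Take $\beta R=1$, $Z=1$, and a small constant $\kappa>0$. By Lemma~\ref{lm-const}, the largest debt repaid at $y$ is $z(y)/(1-\beta)$, where $g(-z(y),y)=-\kappa$. Since $g(-z,y)=-z-r(y)z^2/2+o(z^2)$, we get $z(y)=\kappa-r(y)\kappa^2/2+o(\kappa^2)$. Hence $z(y_1)>z(y_2)$ for small $\kappa$.
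\end{proof}

\begin{proof}[Proof of Corollary~\ref{co-ar}]
The utility has DARA, and \eqref{eq-kappa} gives $\kappa(y)=y\int_{1-\ell(y)}^1z^{-\gamma}dz$, which is nondecreasing. Let $y_1<y_2$. Suppose that next-period incomes can be coupled so that
\begin{align}\label{eq-couple}
0\le\log y_2'-\log y_1'\le\log y_2-\log y_1 .
\end{align}
Then $\one\{y_2'\ge a\}\ge\one\{y_1'\ge a\}$ and $(y_2'/y_2)^{-\gamma}\ge(y_1'/y_1)^{-\gamma}$. These give the inequalities between $y_1$ and $y_2$ required for $P$ and $M$ to be monotone. On a grid it suffices to check adjacent points.

In case (1), use the same innovation at both incomes. In case (2), next-period log income is the grid point nearest to $\mu+\rho\log y+\varepsilon$, with ties broken upward. Raising $\log y$ by one grid step raises this number by at most one step, so the nearest grid point rises by zero or one step. In case (3), the grid index is the number of ones among independent $\{0,1\}$-valued chains, each of which keeps its value with probability $(1+\rho)/2\ge1/2$. Adjacent states differ in one chain. Couple that chain monotonically and the others identically. The next-period indices then differ by zero or one. In each case \eqref{eq-couple} holds, and Proposition~\ref{prop-main} applies.
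\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-noneu}]
By Assumption (1), the equation for $V^D$ is a contraction, and its solution is $V^D(y)=a_0+a_1\log y$ with $a_1=1/(1-\beta\rho)$ and a constant $a_0$. Let
\begin{align*}
J(X)=I(a_1\varepsilon+X)-I(a_1\varepsilon)\qquad\text{and}\qquad M_Ih(y)=y\,J\big(h(y')/y'\big).
\end{align*}
Since $V(b',y')=V^D(y')+w^+(b',y')/y'$, the equilibrium condition is \eqref{eq-T} with $M_I$ in place of $M$. The functional $J$ is monotone and concave, $J(0)=0$, and $J(X+c)=J(X)+c$. Write $\iota(y)=y$. It follows that $M_I$ is order preserving, $M_I0=0$, and
\begin{align}\label{eq-MI}
M_I(kh)\ge kM_Ih\quad\forall k\in(0,1),\qquad M_I(h+c\iota)=M_Ih+c\iota\quad\forall c\in\mathbb R .
\end{align}

We claim that $M_I$ preserves bounded nondecreasing functions $h\ge0$. Let $y_2=\lambda y_1$ with $\lambda>1$. For each $\varepsilon$ we have $y_2'=\lambda^\rho y_1'$, and so $h(y_2')/y_2'\ge\lambda^{-1}h(y_1')/y_1'$. Monotonicity and concavity of $J$ give
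\begin{align*}
M_Ih(y_2)\ge\lambda y_1J\big(\lambda^{-1}h(y_1')/y_1'\big)\ge y_1J\big(h(y_1')/y_1'\big)=M_Ih(y_1).
\end{align*}

We now go through the places where the earlier proofs use $M$. By \eqref{eq-MI}, $T\overline w\le N+\chi\iota+\beta C\iota\le\overline w$. The function $\overline w$ is increasing. With the claim in place of Lemma~\ref{lm-kernel} for $M$, the proof of Proposition~\ref{prop-main} shows that every $T^j\overline w$ is nondecreasing in $y$, and hence Borel. Assumption (3) makes the nonincreasing function $b'\mapsto M_I[w^+(b',\cdot)](y)$ left-continuous, and so upper semicontinuous, as Step 1 of the proof of Lemma~\ref{lm-eq} requires. It also replaces dominated convergence in Step 2. Thus $\lim_jT^j\overline w$ is an equilibrium surplus that is nondecreasing in $y$. In Step 3, take $e_t=\beta^tC\iota$. Then \eqref{eq-cont} follows from \eqref{eq-ind} and \eqref{eq-MI}, and the rest of that step is unchanged.
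\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-neutral}]
We look for an equilibrium with $V^R(b,y)-V^D(y)=h(y)-b$ and $h\ge0$. Let $Q_h$ be the revenue function for this surplus, and define
\begin{align*}
\Gamma_h(y)=\max_{b'\in B}\big\{Q_h(b',y)-\beta\,\E_y\min\{h(y'),b'\}\big\},\qquad \Phi h=\kappa+\beta(1-\theta)Ph+\Gamma_h .
\end{align*}
Suppose $h=\Phi h$. Define $V^D$ by $V^D(y)=y-\kappa(y)+\beta P(V^D+\theta h)(y)$, set $V^R=V^D+h-b$, and define $q$ by \eqref{eq-price}. Then \eqref{eq-reentry} holds, and so does \eqref{eq-bellman} because $(h-b')^+=h-\min\{h,b'\}$. It therefore suffices to find a fixed point of $\Phi$ in the compact convex set $\mathcal H$ of nondecreasing $h$ with $0\le h\le(\max\kappa+N)/(1-\beta)$.

Since $0\le\Gamma_h\le N$, the map $\Phi$ preserves these bounds. It is also continuous. Indeed, let $h,\tilde h\ge0$ differ by at most $\delta$. For $b'\le0$ the objective in $\Gamma_h$ equals $b'(1/R-\beta)$, which depends on neither $h$ nor $y$. For $b'>0$, replacing $(h,b')$ by $(\tilde h,(b'-\delta)^+)$ lowers the objective by at most $2\delta$. By symmetry, $|\Gamma_h-\Gamma_{\tilde h}|\le2\delta$.

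It remains to show that $\Phi h$ is nondecreasing for $h\in\mathcal H$. Taking $a=0$ in \eqref{eq-hr} shows that $P$ is monotone, so $Ph$ is nondecreasing. Let $y_1<y_2$, and let $b'$ attain $\Gamma_h(y_1)$. If $b'\le0$ or $\Gamma_h(y_1)=0$, then clearly $\Gamma_h(y_2)\ge\Gamma_h(y_1)$. Otherwise put $G_i(t)=P(h(y')\ge t\mid y_i)$. Then $G_2(b')\ge G_1(b')>0$, and the objective at $(b',y_i)$ equals
\begin{align*}
G_i(b')\left(\frac{b'}{R}-\beta\int_0^{b'}\frac{G_i(t)}{G_i(b')}\,dt\right).
\end{align*}
The second factor is positive for $i=1$, and by \eqref{eq-hr} it is at least as large for $i=2$. Hence $\Gamma_h(y_2)\ge\Gamma_h(y_1)$.

Brouwer's theorem gives a fixed point $h\in\mathcal H$. The government repays exactly when $b\le h(y)$, so default occurs in bad times. Bond prices are nondecreasing by Lemma~\ref{lm-kernel}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-fail}]
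At income $1$ we have $v(b)=2\log(1-b/2)$. Set $V^D(1)=2\log s=v(D)$, where $D=2(1-s)$, and use the solution from Lemma~\ref{lm-const}. Then $V(0,1)=0$. Equation \eqref{eq-reentry} at income $1$ reads $2\log s=\log(1/4)+(1-\theta)\log s$, which holds by the definition of $s$.

Now let $y\le1/4=s^{1+\theta}$. Next-period income is $1$, so prices and continuation values are those just found, and \eqref{eq-bellman} and \eqref{eq-reentry} define $V^R(\cdot,y)$ and $V^D(y)$. In particular, $V^D(y)=\log(ys^{1-\theta})$. Any $b'>D$ is weakly worse than $b'=D$. For $b'\le D$ put $t=1-b'/2\in[s,2]$. Repaying and issuing $b'$ is worth $\log(y-b+1-t)+\log t$. So the government repays if and only if
\begin{align*}
b\le\max_{t\in[s,2]}\Big\{1+y-t-\frac{ys^{1-\theta}}{t}\Big\}.
\end{align*}
Since $ys^{1-\theta}\le s^2$, the expression in braces is nonincreasing in $t$ on $[s,2]$. The maximum is therefore $1-s-(s^{-\theta}-1)y$. This is strictly decreasing in $y$, and at $y=1/4$ it equals $1-2s+s^{1+\theta}\ge(1-s)^2>0$.
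\end{proof}

\small
\begin{thebibliography}{99}

\bibitem[Aguiar and Amador(2014)]{aa-handbook}
M.~Aguiar and M.~Amador. Sovereign debt. In \emph{Handbook of International Economics}, volume~4, pages 647--687. Elsevier, 2014.

\bibitem[Aguiar and Amador(2019)]{aa-contraction}
M.~Aguiar and M.~Amador. A contraction for sovereign debt models. \emph{Journal of Economic Theory}, 183:842--875, 2019.

\bibitem[Aguiar and Gopinath(2006)]{ag}
M.~Aguiar and G.~Gopinath. Defaultable debt, interest rates and the current account. \emph{Journal of International Economics}, 69(1):64--83, 2006.

\bibitem[Arellano(2008)]{arellano}
C.~Arellano. Default risk and income fluctuations in emerging economies. \emph{American Economic Review}, 98(3):690--712, 2008.

\bibitem[Athey(2002)]{athey}
S.~Athey. Monotone comparative statics under uncertainty. \emph{Quarterly Journal of Economics}, 117(1):187--223, 2002.

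\bibitem[Auclert and Rognlie(2016)]{ar}
A.~Auclert and M.~Rognlie. Unique equilibrium in the Eaton--Gersovitz model of sovereign debt. \emph{Journal of Monetary Economics}, 84:134--146, 2016.

\bibitem[Chatterjee and Eyigungor(2012)]{ce}
S.~Chatterjee and B.~Eyigungor. Maturity, indebtedness, and default risk. \emph{American Economic Review}, 102(6):2674--2699, 2012.

\bibitem[Eaton and Gersovitz(1981)]{eg}
J.~Eaton and M.~Gersovitz. Debt with potential repudiation: Theoretical and empirical analysis. \emph{Review of Economic Studies}, 48(2):289--309, 1981.

\bibitem[Epstein and Zin(1989)]{ez}
L.~G. Epstein and S.~E. Zin. Substitution, risk aversion, and the temporal behavior of consumption and asset returns: A theoretical framework. \emph{Econometrica}, 57(4):937--969, 1989.

\bibitem[Gollier(2001)]{gollier}
C.~Gollier. \emph{The Economics of Risk and Time}. MIT Press, 2001.

\bibitem[Kechris(1995)]{kechris}
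A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Maccheroni et~al.(2006)]{mmr}
F.~Maccheroni, M.~Marinacci, and A.~Rustichini. Ambiguity aversion, robustness, and the variational representation of preferences. \emph{Econometrica}, 74(6):1447--1498, 2006.

\bibitem[Milgrom and Shannon(1994)]{ms}
P.~Milgrom and C.~Shannon. Monotone comparative statics. \emph{Econometrica}, 62(1):157--180, 1994.

\bibitem[Pouzo and Presno(2022)]{pp}
D.~Pouzo and I.~Presno. Optimal taxation with endogenous default under incomplete markets. \emph{American Economic Journal: Macroeconomics}, 14(3), 2022. arXiv:1508.03924.

\bibitem[Pratt(1964)]{pratt}
J.~W. Pratt. Risk aversion in the small and in the large. \emph{Econometrica}, 32:122--136, 1964.

\bibitem[Quah and Strulovici(2012)]{qs2012}
J.~K.-H. Quah and B.~Strulovici. Aggregating the single crossing property. \emph{Econometrica}, 80(5):2333--2348, 2012.

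\bibitem[Quah and Strulovici(2013)]{qs2013}
J.~K.-H. Quah and B.~Strulovici. Discounting, values, and decisions. \emph{Journal of Political Economy}, 121(5):896--939, 2013.

\bibitem[Raymond and Song(2026)]{rs}
C.~Raymond and Y.~Song. Risk and monotone comparative statics without independence. arXiv preprint, January 2026.

\bibitem[Rouwenhorst(1995)]{rouwenhorst}
K.~G. Rouwenhorst. Asset pricing implications of equilibrium business cycle models. In T.~F. Cooley, editor, \emph{Frontiers of Business Cycle Research}, pages 294--330. Princeton University Press, 1995.

\bibitem[Tauchen(1986)]{tauchen}
G.~Tauchen. Finite state Markov-chain approximations to univariate and vector autoregressions. \emph{Economics Letters}, 20(2):177--181, 1986.

\end{thebibliography}

\end{document}
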